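\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsfonts,amssymb}

\newcommand{\n}{\noindent}
\newcommand{\pf}{\n{\em Proof.} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\title{Complex ellipsoids and pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body in $\C^n$ is a complex ellipsoid as soon as the complex lines through $n$ affinely independent interior points cut it in disks, and $n-1$ points are never enough. We prove this without convexity or smoothness, for Hermitian quadrics of any signature. It follows that every bombon in $\CP^n$ is algebraic, and that the false center theorem holds over $\C$.
\end{abstract}

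\maketitle

\section{Introduction}

A \emph{complex ellipsoid} is a subset of $\C^n$ that becomes a Euclidean ball in suitable complex affine coordinates. Every complex line that meets it does so in a disk or a point. Arocha, Bracho and Montejano \cite[Theorem 3.1]{ABM} discovered that no other convex body has this property. Bracho and Montejano \cite{BM} then took the question to projective space. There a \emph{bombon} is a closed set which separates $\CP^n$ into two parts and meets each complex line as the zero set of a Hermitian form does. They showed that a bombon is such a zero set when $n=2$, and also when some hyperplane meets it in a (possibly empty) subspace. These cases correspond to forms with only one positive or only one negative square. All these results make an assumption on every complex line, a family with $4n-4$ real parameters.

We show that $n$ pencils of lines, each with $2n-2$ real parameters, are enough. If the complex lines through $n$ affinely independent interior points of a convex body in $\C^n$ cut it in disks, then the body is a complex ellipsoid (Theorem~\ref{convex}). No choice of $n-1$ points will do (Proposition~\ref{sharp}). Our main result, Theorem~\ref{main}, is more general. It assumes neither convexity nor smoothness, it characterizes Hermitian quadrics of every signature, and the $n$ points may lie on either side of the hypersurface or on it. We only ask that they span a hyperplane, that the lines joining one of them to the others cross the hypersurface, and that the two points on each of these lines are not inverse with respect to its circle. None of these conditions can be omitted. The last two also occur in a linear problem solved by Globevnik \cite[Theorem 1.2]{G}, who tests smooth functions on the sphere of $\C^2$ for holomorphic extendibility along the lines through two points.

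Section~2 studies pieces of $\C^2$ whose horizontal and vertical sections are circles, and Section~3 proves the main theorem. Besides the statement on convex bodies, Section~4 contains two applications. The first is that every bombon is the zero set of a Hermitian form (Theorem~\ref{bombon}). The second is the complex version of the false center theorem of Aitchison, Petty and Rogers \cite{APR} and Larman \cite{L} (Theorem~\ref{false}), which was left open in \cite[Section 2]{ABM2}.

The proof in \cite{ABM} rests on the minimal circumscribed ellipsoid and on topology. Ours is analytic and does not use that result. The passage from differentiability almost everywhere to smoothness follows a pattern familiar in the theory of functional equations \cite{J}. The smooth part of Section~2 is related to Khovanskii's classification of the diffeomorphisms that take straight lines to circles \cite{K}.

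Throughout, $n\geq 2$. Lines, planes, hyperplanes and ellipsoids are complex, whereas a \emph{straight line} is a real line in $\C$. A \emph{circle} in a projective line is a M\"obius image of the unit circle. A \emph{convex body} is a compact convex set with nonempty interior. Subscripts $x,\bar x,y,\bar y$ on the functions $F$, $G$, $\mu$, $w$ denote Wirtinger derivatives.

\section{Equations by means of circles}

A real function of $x\in\C$ is \emph{Hermitian} if it is a linear combination of $1,x,\bar x,|x|^2$. A real polynomial $\Phi(x,y)$ is \emph{bi-Hermitian} if it is Hermitian in each variable separately. Up to positive factors, this class is preserved by M\"obius changes of $x$ and of $y$.

Let $A,B\subset\C$ be open. Let $a:B\to\C$, $r:B\to(0,\infty)$, $b:A\to\C$ and $s:A\to(0,\infty)$ be \emph{continuous}, and suppose that
$$F(x,y)=|x-a(y)|^2-r(y)^2\qquad\text{and}\qquad G(x,y)=|y-b(x)|^2-s(x)^2$$
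have the same sign (positive, zero or negative) at each point of $A\times B$. Let $M\subset A\times B$ be their common zero set. Write $C_y$ for the circle $F(\cdot,y)=0$ and $\Gamma_x$ for the circle $G(x,\cdot)=0$, and put $M_y=C_y\cap A$ and $M^x=\Gamma_x\cap B$. The outer unit normals of these circles are
$$\zeta=\frac{x-a(y)}{r(y)},\qquad \omega=\frac{y-b(x)}{s(x)}.$$

Call $(x_0,y_0)\in M$ \emph{generic} if $\omega^2$ is not constant on $M_{y_0}$, $\zeta^2$ is not constant on $M^{x_0}$, and one of the following holds:
\begin{enumerate}[(a)]
\item for $k=1$ and for $k=2$, the functions $1,x,\omega^k,x\omega^k$ are linearly independent over $\C$ on $M_{y_0}$;
\item all the circles $C_y$, $y\in B$, pass through a fixed point $x_*$.
\end{enumerate}
The nonconstancy conditions and (a) are witnessed by finitely many points. So they persist under small perturbations of $(x_0,y_0)$ and of $a,r,b,s$. A M\"obius change of $y$ multiplies $\omega$ by a factor that depends only on $y$, and likewise for $x$ and $\zeta$. Hence genericity can be checked in any M\"obius coordinates.

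\begin{teo}\label{local}
If $(x_0,y_0)$ is generic, there is a positive function $w(y)$, defined near $y_0$, such that $wF$ is a bi-Hermitian polynomial.
\end{teo}

Most of the work is to prove smoothness. Let $A_0$ and $B_0$ be the two projections of the set of generic points. They are open, and every point of $M\cap(A_0\times B_0)$ is generic.

\begin{lema}\label{diff}
The functions $a,r$ are differentiable at every point of $B_0$, and $b,s$ at every point of $A_0$. On $M\cap(A_0\times B_0)$ we have $dF=\lambda\,dG$ with $\lambda>0$. For $y\in B_0$, the function $Q_y=F_{\bar y}(\cdot,y)$ is a positive multiple of $\omega$ at every point of $M_y$.
\end{lema}

\pf We use only the nonconstancy of $\omega^2$ and $\zeta^2$, so each step also holds with the variables exchanged.

\smallskip
\n\emph{Step 1. For any circle $\Gamma$, the functions $a,r$ are differentiable at almost every point of $\Gamma\cap B_0$.} Let $y_1\in\Gamma\cap B_0$. For a unit complex number $e$ put
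$$x(y)=a(y)+r(y)e,\qquad \nu(y)=\omega(x(y),y),\qquad h(y)=\re(\bar e\,a(y))+r(y).$$
Since $\omega^2$ is not constant on $M_{y_1}$, there is an arc of values of $e$ for which $x(y_1)\in A$ and $\nu(y_1)$ is not normal to $\Gamma$. Fix one of them.

If $y'\in B$ lies inside $\Gamma_{x(y)}$, then $x(y)$ lies inside $C_{y'}$, and so $h(y')>\re(\bar e\,x(y))=h(y)$. The circle $\Gamma_{x(y)}$ passes through $y$ with outer normal $\nu(y)$, and it varies continuously. Therefore, given $y_2$ near $y_1$ and $\epsilon>0$, all $y,y'$ close enough to $y_2$ satisfy
\begin{equation}\label{cone}
\re\big(\overline{\nu(y_2)}\,(y-y')\big)>\epsilon|y-y'|\quad\Longrightarrow\quad h(y')>h(y).
\end{equation}
In particular $h$ is monotone along $\Gamma$ near $y_1$. By Lebesgue's theorem it has a finite derivative along $\Gamma$ at almost every point $y_2$ there.

Parametrize $\Gamma$ by arc length as $g(\tau)$, with $g(0)=y_2$ and $h\circ g$ increasing. Let $\ell$ be the real linear form with $\ell(g'(0))=1$ and $\ell(i\nu(y_2))=0$. Fix $\delta>0$ and put $\tau_\pm=\ell(y-y_2)\pm\delta|y-y_2|$. As $y\to y_2$,
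$$\ell(g(\tau_\pm)-y)=(\pm\delta+o(1))|y-y_2|,\qquad |g(\tau_\pm)-y|=O(|y-y_2|).$$
So \eqref{cone} gives $h(g(\tau_-))<h(y)<h(g(\tau_+))$ for $y\ne y_2$ close to $y_2$. Since $\delta$ is arbitrary, $h$ is differentiable at $y_2$, with differential $(h\circ g)'(0)\,\ell$. Finally, $a$ and $r$ are linear combinations of the functions $h$ given by three different values of $e$.

\smallskip
\n\emph{Step 2. If $a,r$ are differentiable at $y\in B_0$, then $Q_y$ is a positive multiple of $\omega$ on $M_y$.} For $x\in M_y$, the functions $F(x,\cdot)$ and $G(x,\cdot)$ have the same sign, and $G_{\bar y}=s\omega$. Hence $Q_y(x)$ is a nonnegative multiple of $\omega$. By Step 1, $b$ and $s$ are differentiable at some $x\in M_y$. At $(x,y)$, both $dF$ and $dG$ exist and are nonzero, because $F_{\bar x}=r\zeta$ and $G_{\bar y}=s\omega$. As $F$ and $G$ have the same sign, $dF=\lambda\,dG$ with $\lambda>0$. Thus $Q_y(x)\neq0$.

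Now $Q_y$ is a linear combination of $1,x,\bar x$. So on $C_y$ the product $\zeta Q_y$ is a nonzero polynomial in $\zeta$ of degree at most two. A simple zero on $M_y$ would make $\omega=Q_y/|Q_y|$ discontinuous. A double zero $\zeta_0$ on $M_y$ would give $Q_y=c|\zeta-\zeta_0|^2$ and make $\omega$ constant. Hence $Q_y$ has no zero on $M_y$.

\smallskip
\n\emph{Step 3. Differentiability everywhere.} Let $x\in A_0$. By Step 1, $a$ and $r$ are differentiable at three different points $y_i\in M^x\cap B_0$. With $\zeta_i,\omega_i$ the normals at $(x,y_i)$ and $\tau$ real, Step 2 gives
$$F(x',y_i+\tau\omega_i)=2r(y_i)\re\big(\bar\zeta_i(x'-x)\big)+2|Q_{y_i}(x)|\,\tau+o(|x'-x|+|\tau|).$$
By the intermediate value theorem this vanishes for some $\tau$ which is a linear function of $x'-x$ up to $o(|x'-x|)$. So $\Gamma_{x'}$ passes through three points which, as functions of $x'$, are differentiable at $x$. Therefore its center and radius are differentiable at $x$. By symmetry, $a$ and $r$ are differentiable on $B_0$, and Step 2 gives the remaining assertions. \qed

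\medskip
For $y\in B_0$, write $\zeta Q_y=P_y(\zeta)$ and $\zeta\overline{Q_y}=P_y^*(\zeta)$ on $C_y$. We regard $P_y$ and $P_y^*$ as quadratics with two zeros each on the Riemann sphere. The zeros of $P_y^*$ are the reflections of those of $P_y$ in the unit circle, and $\omega^2=P_y/P_y^*$ on $M_y$. We claim:

\smallskip
\n$(\star)$ \emph{The zeros of $P_y$ are different. In case \emph{(a)}, neither is a zero of $P_y^*$. In case \emph{(b)}, one of them is $\zeta(x_*,y)$ and the other is not a zero of $P_y^*$.}
\smallskip

In case (a), a common zero would make $\omega^2$ a rational function of degree at most one. A double zero $\zeta_0$ off the unit circle would give $\omega=c(\zeta-\zeta_0)/(1-\bar\zeta_0\zeta)$, or $\omega=c/\zeta$ if $\zeta_0=\infty$. Both possibilities contradict (a). In case (b), $F(x_*,\cdot)\equiv0$ gives the first zero. If the second were a zero of $P_y^*$, it would lie on the unit circle and $\omega^2$ would be constant. This proves $(\star)$.

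Note also that $\omega^2$, being rational, is not constant on any arc of $M_y$. From here on we replace $A,B$ by $A_0,B_0$.

\begin{lema}\label{smooth}
The functions $a,r,b,s$ are of class $C^\infty$.
\end{lema}

\pf Assume that they are $C^k$ for some $k\geq0$, and fix $(x_0,y_0)\in M$.

The complex linear combinations $Q$ of $1,x,\bar x$ form a real vector space of dimension six. Impose on $Q$ the real linear conditions $\im(\bar\omega Q)=0$ on $M_y$ and, in case (b), also $Q(x_*)=0$. A nonzero solution satisfies $Q/\bar Q=P_y/P_y^*$ on an arc. By $(\star)$, $\zeta Q$ then has the same zeros as $P_y$. So the solutions are exactly the real multiples of $Q_y$.

For $y=y_0$, five of these conditions suffice. Those among them that come from $M_{y_0}$ are imposed at certain points $a(y_0)+r(y_0)e_i$. Imposing them at $a(y)+r(y)e_i$ instead, we get for $y$ near $y_0$ a system of rank five with $C^k$ coefficients. By Cramer's rule, $Q_y$ is a nonzero real multiple of some $\tilde Q_y$ that is $C^k$ in $y$. We know nothing yet about the factor, but it cancels in quotients. Since $Q_y=\lambda s\omega$ on $M_y$,
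\begin{equation}\label{ratio}
\frac{\lambda(x,y)\,s(x)}{\lambda(x',y)\,s(x')}=\frac{|\tilde Q_y(x)|}{|\tilde Q_y(x')|}\qquad\text{for }x,x'\in M_y .
\end{equation}
Next, $R_x=G_{\bar x}(x,\cdot)$ is a linear combination of $1,y,\bar y$, and
\begin{equation}\label{R}
R_x(y)=r\zeta/\lambda\qquad\text{on }M.
\end{equation}

Choose three different points $y_i\in M^{x_0}$ near $y_0$. Choose $x_i\in M_{y_i}$ with $\omega^2(x_i,y_i)\neq\omega^2(x_0,y_i)$. Then $\Gamma_{x_i}$ crosses $\Gamma_{x_0}$ transversally at $y_i$. For $x$ near $x_0$ it therefore crosses $\Gamma_x$ at a point $y_i(x)$ that is $C^k$ in $x$. As $x_i$ is fixed, \eqref{R} shows that
$$\lambda(x_i,y_i(x))=r(y_i(x))\big/|R_{x_i}(y_i(x))|$$
is $C^k$ in $x$. By \eqref{ratio}, so is $\lambda(x,y_i(x))$, and by \eqref{R}, so is $R_x(y_i(x))$.

The three points $y_i(x)$ are not collinear, so the coefficients of $R_x$ are $C^k$. These coefficients determine all first derivatives of $b$ and $s$. Hence $b$ and $s$ are $C^{k+1}$. The implicit function theorem, applied to $G$, now gives three points of $C_y$ that are $C^{k+1}$ in $y$. So $a$ and $r$ are $C^{k+1}$ too. \qed

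\bigskip
\n\emph{Proof of Theorem~\ref{local}.} Near $M$ put $m=-F_y/F_{\bar y}$ and $D=\partial_y+m\,\partial_{\bar y}$. Along $M^x$, the field $D$ is a complex multiple of the tangent field of $\Gamma_x$. It satisfies $Dy=1$, and $m=-s^2/(y-b)^2=-\omega^{-2}$ there. Differentiating twice along $\Gamma_x$, we obtain
\begin{equation}\label{schwarz}
2m\,D^2m=3(Dm)^2\qquad\text{on }M.
\end{equation}
Direct differentiation gives $Dm=-N/F_{\bar y}^3$ and $D^2m=N_1/F_{\bar y}^5$. Here
$$N=F_{\bar y}^2F_{yy}-2F_yF_{\bar y}F_{y\bar y}+F_y^2F_{\bar y\bar y},$$
and $N_1$ is a homogeneous polynomial of degree five in the derivatives of $F$ with respect to $y,\bar y$ of orders one to three. Thus \eqref{schwarz} reads $-2F_yN_1=3N^2$.

Fix $y$. On $C_y$, each of these derivatives becomes a quadratic in $\zeta$ when multiplied by $\zeta$. So the last identity, multiplied by $\zeta^6$, is an identity between binary forms of degree twelve. It shows that every zero of $\zeta F_y=P_y^*$ which is not a zero of $\zeta F_{\bar y}=P_y$ is a zero of $\zeta F_{yy}$. In case (b) we also have $F_{yy}(x_*,y)=0$. By $(\star)$, then, $\zeta F_{yy}$ vanishes at both zeros of $\zeta F_y$, and these are different. Both $F_y$ and $F_{yy}$ are linear combinations of $1,x,\bar x$. Hence there is a smooth function $\mu(y)$ such that
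$$F_{yy}=\mu F_y\qquad\text{on }\C\times B.$$

We put this back into \eqref{schwarz}. Let $\kappa=F_{y\bar y}/F_{\bar y}$ and $T=Dm/m$, and write $\bar\mu_y$, $\bar\mu_{\bar y}$ for the derivatives of $\bar\mu$. From $F_{yy}=\mu F_y$ and $F_{\bar y\bar y}=\bar\mu F_{\bar y}$ we get
$$T=\mu-m\bar\mu-2\kappa,\qquad D\kappa=m(\bar\mu_y-\mu_{\bar y})+\mu\kappa-\kappa^2 .$$
Equation \eqref{schwarz} says that $DT-\frac12T^2=0$ on $M$. Expanding, the terms with $\kappa$ cancel and we are left with
$$\big(\mu_y-\tfrac12\mu^2\big)+3m\big(\mu_{\bar y}-\bar\mu_y\big)-m^2\big(\bar\mu_{\bar y}-\tfrac12\bar\mu^2\big)=0 .$$
For fixed $y$, the function $m=-\omega^{-2}$ takes infinitely many values on $M_y$. So all three coefficients vanish.

The vanishing of the second means that the real form $\mu\,dy+\bar\mu\,d\bar y$ is closed. Near $y_0$ we may thus write $\mu=-2w_y/w$ with $w>0$. The vanishing of the first gives $w_{yy}=0$. Therefore
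$$(wF)_{yy}=2w_yF_y+w\mu F_y=0 .$$
A real function on a disk that is annihilated by $\partial_y^2$ is also annihilated by $\partial_{\bar y}^2$, so it is Hermitian. Hence $wF$ is bi-Hermitian. \qed

\section{$n$ pencils are enough}

A \emph{wall} is a closed set $X\subset\CP^n$ whose complement has exactly two components, $U$ and $V$, each with boundary $X$. The boundary of a convex body in $\C^n$ is a wall. So is any \emph{Hermitian quadric}, that is, the zero set of an indefinite, possibly degenerate, Hermitian form on $\C^{n+1}$.

A \emph{secant} is a line that meets both $U$ and $V$. A secant $L$ is \emph{round} if $L\cap X$ is a circle; the two sides of that circle are then $L\cap U$ and $L\cap V$. Two different points of $L$ are \emph{inverse} if the reflection in the circle exchanges them. We can now state the main theorem.

\begin{teo}\label{main}
Let $X\subset\CP^n$ be a wall, and let $p_1,\dots,p_n$ be points that span a hyperplane. Suppose that
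\begin{enumerate}[\upshape(i)]
\item every secant through one of the points $p_i$ is round, and
\item for $j=2,\dots,n$, the line $p_1p_j$ is a secant on which $p_1$ and $p_j$ are not inverse.
\end{enumerate}
Then $X$ is a Hermitian quadric.
\end{teo}

When we speak of forms, we identify projective subspaces with the corresponding subspaces of $\C^{n+1}$. A function \emph{describes $X$} on a set if, on that set, it is positive on $U$, zero on $X$ and negative on $V$. On a round secant, $X$ is described by a Hermitian form that is unique up to a positive factor. Two different points are inverse exactly when they are orthogonal for this form. We shall use two simple observations.

\smallskip
\n(O1) \emph{The secants form an open set, and the form of a round secant, normalized to have norm one, depends continuously on the secant.} Indeed, suppose that round secants converge to a round secant $L$. Any limit of their forms is nonzero, nonnegative on $L\cap U$ and nonpositive on $L\cap V$. So it is the form of $L$.

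\smallskip
\n(O2) \emph{Let $L$ be a line through a point all of whose secants are round. If a Hermitian form describes $X$ on a connected open subset of $L$ and takes both signs there, then it describes $X$ on all of $L$.} Indeed, $L$ is a secant, and two circles with a common arc coincide.

\smallskip
The heart of the proof is the case of two pencils.

\begin{prop}\label{two}
Let $X\subset\CP^n$ be a wall and $p\neq q$ two points. Suppose that every secant through $p$ or $q$ is round, and that $L=pq$ is a secant on which $p$ and $q$ are not inverse. Then $X$ is described on $\CP^n$ by a continuous function $H:\C^{n+1}\to\R$ which is a Hermitian form on every plane that contains $L$.
\end{prop}

We keep these hypotheses in the next two lemmas. If exactly one of the two points lies on $X$, we let it be $p$. Fix a form $H_0$ that describes $X$ on $L$, and a plane $E\supset L$. Choose coordinates $[x:y:z]$ on $E$ with $p=[1:0:0]$ and $q=[0:1:0]$. Then
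$$H_0=\alpha|x|^2+2\re(\beta x\bar y)+\gamma|y|^2,\qquad |\beta|^2>\alpha\gamma,\qquad\beta\neq0 .$$
In the chart $z=1$, the lines through $p$ and through $q$ are given by constant values of $y$ and of $x$, respectively. Call such a value \emph{secant} if its line is, and denote the corresponding circle by $C_y$ or $\Gamma_x$. All values of large modulus are secant.

\begin{lema}\label{near}
There is a Hermitian form $H_E$ on $E$ that extends $H_0$ and describes $X$ on all lines of $E$ through $p$ that are close enough to $L$.
\end{lema}

\pf We first find a bi-Hermitian polynomial $\Phi\neq0$ such that
\begin{equation}\label{phi}
\Phi(\cdot,y)\ \text{ vanishes on }C_y\text{ whenever }|y|\text{ is large.}
\end{equation}

\n\emph{Case 1: $\gamma\neq0$.} Pull $U,X,V$ back by the map $(x,y)\mapsto[x:y:t]$, where $t\in\C$ is small. For $t\neq0$ this is the chart $z=1$, rescaled. For $t=0$ the pullback is described by $H_0$. Choose $x_0\neq0$ with $H_0(x_0,1)=0$. Make M\"obius changes of $x$ and of $y$ so that the negative sides of the circles $H_0(\cdot,1)=0$ and $H_0(x_0,\cdot)=0$ become bounded disks. By (O1), near $(x_0,1)$ and for small $t$ we are in the setting of Section~2, with $a,r,b,s$ depending continuously on $t$.

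We check that $(x_0,1)$ is generic for $t=0$, using the original coordinates. The normal $\zeta$ has the direction of $\alpha x_0+\bar\beta y$, where $y$ runs over a Euclidean circle. So $\zeta^2$ is not constant on any arc. The normal $\omega$ has the direction of $\beta x+\gamma$, and on the circle $H_0(x,1)=0$ this gives
$$\omega^2=\frac{(\beta x+\gamma)(\alpha x+\bar\beta)}{(\alpha\gamma-|\beta|^2)\,x}.$$
This function is not constant. If $\alpha\neq0$, it has degree two and simple poles, so (a) holds. If $\alpha=0$, then $p\in X$, so (b) holds for every $t$.

Hence, for every small $t\neq0$, there is a generic point $(x,1)$. Return to the chart $z=1$ and apply Theorem~\ref{local}. It shows that every $y$ of large modulus has a neighborhood on which the circles $C_y$ are the zero sets of a bi-Hermitian polynomial. In particular, these circles depend real analytically on $y$. The exterior of a disk is connected, so any one of these polynomials satisfies \eqref{phi}.

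\smallskip
\n\emph{Case 2: $\alpha=\gamma=0$.} Now $p,q\in X$, and all the $C_y$ and $\Gamma_x$ are straight lines. We may assume that $\beta=1$.

Suppose first that two different straight lines $\Gamma_{x_0}$ and $\Gamma_{x_1}$ meet at a secant value $y_0$. For secant $y\in\Gamma_{x_0}\setminus\{y_0\}$, the straight line $C_y$ contains $x_0$ but not $x_1$. So it crosses $C_{y_0}$ at $x_0$. By the same reasoning, $\Gamma_x$ crosses $\Gamma_{x_0}$ at $y_0$ for every secant $x\in C_{y_0}\setminus\{x_0\}$. Thus, after M\"obius changes as above, $(x_0,y_0)$ is generic of type (b). By Theorem~\ref{local}, a bi-Hermitian polynomial $\Phi$ describes $X$ near this point.

Since its sections are straight, $\Phi$ has no terms containing $|x|^2$ or $|y|^2$. So it is a real bilinear form in $(1,x),(1,y)\in\R^3$. If it were degenerate, the $C_y$ with $y$ near $y_0$ would belong to one real pencil, necessarily the pencil through $x_0$. Then $\Phi(x_0,\cdot)$ would vanish identically, which is false. So $\Phi$ is nondegenerate, and these $C_y$ form an open set of straight lines.

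Let $|y|$ be so large that $\Phi(\cdot,y)$ is not constant. Its zero set meets one of those straight lines at a point $x_2$ for which $\Phi(x_2,\cdot)$ is not constant. We apply (O2) three times. It shows that $\Phi$ describes $X$ on the lines given by the values near $y_0$, then on those given by the values near $x_2$, and finally on the line given by $y$. This proves \eqref{phi}.

Suppose now that different $\Gamma_x$ never meet at a secant value. By the argument above with the variables exchanged, the same is true of the $C_y$. By (O1), the unit normal of $\Gamma_x$ that points into $U$ is $x/|x|+o(1)$ as $x\to\infty$. So two of the $\Gamma_x$ cross at a point $y_*$, which is not secant.

Let $y$ be secant. All secant $x\in C_y$ give the same straight line $\Gamma_x$, which contains $y$. Letting $x$ go to infinity at the two ends of $C_y$, we see that this straight line is perpendicular to $C_y$ and occurs with both normals. It must contain $y_*$, for otherwise $y_*$ would be secant. Hence $C_y$ is perpendicular to $y-y_*$. Every $\Gamma_x$ contains a secant value, so all the $\Gamma_x$ pass through $y_*$. By symmetry, all the $C_y$ pass through a point $x_*$. Thus \eqref{phi} holds with $\Phi=\re\big((x-x_*)\overline{(y-y_*)}\big)$.

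\smallskip
\n\emph{Conclusion.} Let $d$ be the degree of $\Phi$, and let $\Phi_{jk}$ be its part of degree $j$ in $(x,y)$ and degree $k$ in $(\bar x,\bar y)$. Let $H_0(u,1)=0$ and $|\xi|=1$. By (O1) and \eqref{phi}, there are points $u_\rho\to u$ with $\Phi(\rho\xi u_\rho,\rho\xi)=0$ as $\rho\to+\infty$. Dividing by $\rho^d$, we get
$$\sum_{j+k=d}\xi^{\,j-k}\,\Phi_{jk}(u,1)=0 .$$
Since $\xi$ is arbitrary, each $\Phi_{jk}(u,1)$ with $j+k=d$ vanishes on the circle $H_0(u,1)=0$.

The only monomials available for $j=0$ and $j=2$ are $1$ and $xy$, and similarly for $k$. So for $(j,k)\neq(1,1)$, the function $\Phi_{jk}(u,1)$ is a polynomial in $u$ times a polynomial in $\bar u$. It has finitely many zeros unless it is identically zero. It follows that $d=2$, that $\Phi_{20}=\Phi_{02}=0$, and that $\Phi_{11}$ is a nonzero real multiple of $H_0$. After scaling, $\Phi(x,y)=H_E(x,y,1)$ for a Hermitian form $H_E$ that extends $H_0$. On the lines through $p$ close to $L$, this form vanishes on $X$, and by continuity it has the right signs. \qed

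\begin{lema}\label{far}
The zero set of $H_E$ is contained in $X$.
\end{lema}

\pf Let $\mathcal S$ be the set of lines of $E$ through $p$ on which $H_E$ is indefinite. A zero of $H_E$ that lies on no such line is orthogonal to $p$. These exceptional zeros lie in a single line, so the other zeros are dense in the zero set. It therefore suffices to prove that $H_E$ describes $X$ on every line of $\mathcal S$.

Suppose that $p\in X$. By Lemma~\ref{near} and (O2), $H_E$ describes $X$ on the lines of $E$ through $q$ close to $L$. These lines fill a neighborhood of $p$ in $E$. On each line of $\mathcal S$ the form changes sign at $p$, so (O2) applies to that line.

Suppose that $p\notin X$, so that $\alpha\neq0$. The set $\mathcal S$ is open and connected, because it is the part of the pencil where the Hermitian form $v\mapsto\alpha H_E(v,v)-|H_E(p,v)|^2$ is negative. Let $W$ be the interior of the set of lines of $\mathcal S$ on which $H_E$ describes $X$. By Lemma~\ref{near}, $L\in W$. If $W\neq\mathcal S$, there is an open disk $\Delta\subset W$ in the $y$-plane with a boundary point $y_0\in\mathcal S\setminus W$.

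Write $\Phi(x,y)=H_E(x,y,1)$. The zeros of $\Phi(\cdot,y_0)$ form a Euclidean circle, and $\partial_{\bar y}\Phi(x,y_0)=\beta x+\text{const}$ with $\beta\neq0$. So for some $x_0$ on that circle, the curve $\Phi(x_0,\cdot)=0$ crosses $\partial\Delta$ transversally at $y_0$. For all $x$ in a small disk $\Delta'$ around $x_0$, the function $\Phi(x,\cdot)$ then takes both signs on $\Delta$. By (O2), $\Phi$ describes $X$ on $\Delta'\times\C$. For $y$ near $y_0$, the function $\Phi(\cdot,y)$ takes both signs on $\Delta'$. Using (O2) again we get $y_0\in W$, a contradiction. \qed

\bigskip
\n\emph{Proof of Proposition~\ref{two}.} Define $H=H_E$ on each plane $E\supset L$. By Lemma~\ref{far}, $H$ has no zeros on $U\cup V$.

We claim that $H$ is continuous. Take vectors $u,u'$ that represent points of $L\cap U$ and $L\cap V$. For some $\epsilon>0$ and all $|v|\leq\epsilon$, the vectors $u+v$ and $u'+v$ represent points of $U$ and $V$. Each $H_E$ is continuous, so $H(u+v)>0>H(u'+v)$. The parallelogram law, in the plane spanned by $L$ and $v$, gives $-H(u)<H(v)<-H(u')$. Thus the forms $H_E$ are uniformly bounded.

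Suppose that $E_k\to E$ and $H_{E_k}\to h$. The form $h$ extends $H_0$. Near a point of $L\cap X$ other than $p$, its zero set is a smooth real hypersurface of $E$, and it consists of limits of zeros of the $H_{E_k}$. So this hypersurface lies in $X$, and by Lemma~\ref{near} it is an open piece of $\{H_E=0\}$. As $H_E$ is an irreducible real polynomial, $h$ is a multiple of it. Hence $h=H_E$, which proves the claim.

Since $U$ and $V$ are connected, $H>0$ on $U$ and $H<0$ on $V$. Therefore $H=0$ on their common boundary $X$. \qed

\bigskip
\n\emph{Proof of Theorem~\ref{main}.} Every line that meets $p_1p_2$ lies in a plane containing $p_1p_2$. So by Proposition~\ref{two}, every secant through any point of $p_1p_2$ is round. If $p_1\in X$, we move it slightly along $p_1p_2$ and off $X$; by (O1) the hypotheses still hold. We may thus assume that $p_1\in U$.

Choose coordinates $[z_0:\dots:z_n]$ in which $p_i$ is represented by the basis vector $e_i$, and let $\Pi=\{z_0=0\}$. For $j\geq2$, let $H_j$ be the function that Proposition~\ref{two} gives for $p_1$ and $p_j$, normalized by $H_j(e_1)=1$. On a secant through $p_1$, all the $H_j$ are Hermitian forms with the same circle and the same value at $e_1$. So they coincide there. Every point of $V$ lies on such a secant. Hence $H_2=\dots=H_n$ on $V$.

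It follows that, on $V\setminus\Pi$, the function $H_2(1,z_1,\dots,z_n)$ is Hermitian in each variable separately. By interpolation in one variable at a time, it is a polynomial in $z,\bar z$ on every polydisk contained in $V\setminus\Pi$. Since $V\setminus\Pi$ is connected, it is a single polynomial $\sum R_{jk}$, where $R_{jk}$ has degree $j$ in $z=(z_1,\dots,z_n)$ and degree $k$ in $\bar z$. By homogeneity,
$$H_2(z_0,z)=\sum z_0^{\,1-j}\,\bar z_0^{\,1-k}R_{jk}(z)\qquad\text{on }V\setminus\Pi .$$

The vectors $z$ with $[0:z]\in V$ form an open set, which is nonempty because $p_1p_2$ is a secant. For each of them, the left side has a finite limit as $z_0\to0$. Put $z_0=\rho e^{i\theta}$ and consider each Fourier coefficient in $\theta$. The terms with $j+k>2$ must vanish, since they would be unbounded. So must $R_{20}$ and $R_{02}$, since they would oscillate. Only terms with $j,k\leq1$ remain, so $H_2$ agrees on $V$ with a Hermitian form on $\C^{n+1}$.

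Every plane containing $p_1p_2$ meets $V$ in a nonempty relatively open set, and $H_2$ is a Hermitian form on that plane. Hence $H_2$ equals this one form everywhere, and $X$ is its zero set. \qed

\section{Ellipsoids, bombons and false centers}

Let $K\subset\C^n\subset\CP^n$ be a convex body. The secants of the wall $\partial K$ are the lines that meet the interior of $K$, and a secant is round exactly when it cuts $K$ in a disk. If $\partial K$ is a Hermitian quadric, its form is definite on the hyperplane at infinity, and completing the square shows that $K$ is an ellipsoid. Two interior points are never inverse. So Theorem~\ref{main} gives the following strengthening of \cite[Theorem 3.1]{ABM}.

\begin{teo}\label{convex}
Let $p_1,\dots,p_n$ be affinely independent interior points of a convex body $K\subset\C^n$. Then $K$ is an ellipsoid if and only if every line through one of these points cuts $K$ in a disk. \qed
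\end{teo}

Both the number of points and their independence are necessary.

\begin{prop}\label{sharp}
Let $S\subset\C^n$ be a finite set contained in an affine subspace of codimension two; for instance, any set of $n-1$ points. There is a convex body $K$, not an ellipsoid, such that $S$ lies in its interior and every line through a point of $S$ cuts $K$ in a disk.
\end{prop}

\pf We may assume that $S\subset\C^{n-2}\times\{0\}$. Let $\|\cdot\|$ be the $\ell^4$ norm of $\C^2$ and, for large $\rho$, put
$$K=\{(z',z'')\in\C^{n-2}\times\C^2 : |z'|^2+\|z''\|^2\leq\rho^2\}.$$
This is not an ellipsoid, because its section $z'=0$ is not. A line through $(c,0)\in S$ has the form $\tau\mapsto(c+\tau v',\tau v'')$. It meets $K$ in the set $|c+\tau v'|^2+|\tau|^2\|v''\|^2\leq\rho^2$, which is a disk. \qed

\medskip
Neither part of condition (ii) of Theorem~\ref{main} can be dropped. For the body $\sum|z_i|^4\leq1$, all secants through the origin or parallel to a coordinate axis are round. The $n$ points at infinity of the axes are joined by lines that are not secants. The origin is joined to each of them by a secant, but is inverse to each of them. We have not treated the borderline case in which a line $p_1p_j$ touches $X$ without being a secant; the corresponding case is also left open in \cite{G}.

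We turn to bombons. The definition in \cite{BM} consists of the hypotheses below, together with the requirement that the two sides of each circle lie in different components of the complement. We do not need that requirement.

\begin{teo}\label{bombon}
Let $X\subset\CP^n$ be a closed set whose complement has exactly two components. Suppose that every line meets $X$ in the empty set, a point, a circle or the whole line. Then $X$ is a Hermitian quadric.
\end{teo}

\pf Let $U$ be one of the components, and let $z\in X$ and $u\in U$. The line $L=zu$ meets $X$ in $\{z\}$ or in a circle through $z$. In both cases $z$ is in the closure of the component of $L\setminus X$ that contains $u$. So $X$ is the boundary of each component, that is, $X$ is a wall. A secant is disconnected by $X$, so it is round.

Take $p_1\in U$. By (O1) there are $n-1$ secants through $p_1$ that span a hyperplane. On each of them choose a point other than $p_1$ and its inverse, and apply Theorem~\ref{main}. \qed

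\medskip
As in \cite{ABM}, a convex set is \emph{symmetric} with center $c$ if it is invariant under the maps $z\mapsto c+\xi(z-c)$ with $|\xi|=1$. By \cite[Theorem 4.3]{ABM}, a convex body is an ellipsoid if all its hyperplane sections are symmetric. Our last result needs only the sections through one point, which may lie inside the body, outside it or on its boundary.

\begin{teo}[Complex false center theorem]\label{false}
Let $K\subset\C^n$, $n\geq3$, be a convex body and let $p\in\C^n$. Suppose that every hyperplane through $p$ that meets the interior of $K$ cuts $K$ in a symmetric set. Then $K$ is symmetric with center $p$, or $K$ is an ellipsoid.
\end{teo}

\pf Take $p$ as the origin. We first show that $E\cap K$ is symmetric for every line or plane $E$ through $p$ that meets the interior of $K$. The argument is the one used for lines in the proof of \cite[Theorem 4.3]{ABM}. We may assume that $d=n-1-\dim E\geq1$. The hyperplanes $S\supset E$ form a $\CP^d$, and the quotients $S/E$ form a vector bundle of rank $d$ over it. Its total Chern class is $(1+\sigma)^{-1}$, where $\sigma$ generates $H^2(\CP^d;\mathbb Z)$. So its top Chern class is nonzero. The center of $S\cap K$ is its centroid, which varies continuously with $S$ and defines a section of this bundle. That section has a zero. Thus some $S\cap K$ has its center in $E$, and $E\cap K$ is symmetric. In particular, every secant through $p$ is round.

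Suppose that $K$ is not symmetric with center $p$. Then some secant through $p$ cuts $K$ in a disk whose center is not $p$, and so do all nearby lines through $p$. Call such secants \emph{eccentric}.

Let $E$ be a plane that contains an eccentric secant. The center $c$ of $E\cap K$ is a relative interior point of that section, and $c\ne p$. The lines of $E$ through $c$ cut $K$ in disks centered at $c$. So the inverse of $c$ on the line $cp$ is at infinity, and is not $p$. By Theorem~\ref{main}, applied in $E$ to the points $c$ and $p$, the section $E\cap K$ is an ellipsoid.

Now choose $n-1$ eccentric secants that span a hyperplane. On them choose points $p_2,\dots,p_n$, each different from $p$ and from the inverse of $p$. A secant through $p_j$ lies in a plane containing the eccentric secant $pp_j$, so it is round. By Theorem~\ref{main} with $p_1=p$, the body $K$ is an ellipsoid. \qed

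\end{document}
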